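\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\ve}[1]{{\bf #1}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Compute-Forward Multiple Access\\ with Any Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In compute-forward multiple access (CFMA), the receiver of a Gaussian multiple-access channel (MAC) recovers $K$ messages from $K$ successively decoded integer sums of lattice codewords. Zhu and Gastpar showed that for two users CFMA attains the whole capacity region once the signal-to-noise ratios (SNRs) exceed $1+\sqrt2$. This paper treats every $K$. For the symmetric MAC, the part of the dominant face attained by CFMA is determined exactly at every SNR. In particular, the symmetric capacity is attained if and only if the SNR is at least $(2^K-1)/K$, which proves the conjecture of Zhu and Gastpar with the optimal threshold. For arbitrary channel gains, a connectivity criterion is given under which a rate tuple is attained with coefficients in $\{0,1\}$. It covers all but a vanishing fraction of the dominant face at high SNR. Finally, it is shown that with three or more users there is no channel on which CFMA attains the whole capacity region.
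\end{abstract}

\section{Introduction}

With lattice codes, an integer combination of several codewords can be recovered by a decoder designed for a single user \cite{NG}. On a $K$-user Gaussian MAC, $K$ independent combinations determine all messages. This gives a route to the capacity region that needs neither joint decoding, time-sharing, nor rate splitting \cite{RU}.

Zhu and Gastpar \cite{ZG} scaled each user's lattice according to the channel and called the resulting scheme CFMA. Their main theorem concerns two users with SNRs $S_1,S_2$ and is governed by
\begin{align}
\gamma(S_1,S_2):=\sqrt{\frac{S_1S_2}{1+S_1+S_2}}. \label{eq:gamma}
\end{align}
Decoding a proper sum reaches the dominant face of the capacity region when $\gamma\ge3/4$, and covers it when $\gamma\ge1$. For more users they gave a rate formula and numerical examples. They also conjectured that on the symmetric MAC the symmetric capacity is attained whenever the SNR exceeds some threshold $P^*(K)$.

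In this paper we solve the symmetric case completely. For every $K$ and every SNR $P$, Theorem~\ref{thm:sym} gives a necessary and sufficient condition for a point of the dominant face to be attained. For $P\ge2^{K+1}/K$ the condition is simply that the $m$-th largest rate be at least $\frac12\log\frac{1+mP}{1+(m-1)P}$ for each $m\ge2$. The conjecture follows with
\begin{align*}
P^*(K)=\frac{2^K-1}{K},
\end{align*}
and no choice of integer coefficients lowers this threshold.

For arbitrary gains we associate a graph on the users with each point of the dominant face, and show that the point is attained if the graph is connected (Theorem~\ref{thm:graph}). We then extend the three cases of the two-user theorem to all $K$ (Theorem~\ref{thm:cases}). A point other than a corner is attained if and only if the two strongest users have $\gamma\ge3/4$. The whole face is attained if and only if $K=2$ and $\gamma\ge1$. For unequal gains and $K\ge3$ we do not determine the attained set exactly.

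Several earlier results are close to ours. Ordentlich, Erez and Nazer showed that decoding $K$ sums comes within a constant gap of the sum capacity \cite{OEN14}, and that successive decoding attains it at certain isolated points \cite{OEN13}. Nazer, Cadambe, Ntranos and Caire \cite{NCNC} extended these results to unequal powers. Later work gives sum-capacity conditions for two-user MIMO and fading channels \cite{ZEZ1,ZEZ2} and practical codes \cite{Sula}. Nested linear codes under joint decoding are studied in \cite{SK,Lim}; that is a different receiver from the one considered here. We know of no earlier proof of the conjecture, or of a converse for $K\ge3$ that covers all coefficient matrices.

Two ideas in the proofs are borrowed. Moving a parameter until a capacity constraint becomes tight, and then splitting the problem, comes from rate splitting \cite{RU}. Comparing the volumes of nested subspaces is familiar from the reduction theory of lattices \cite{Gr}.

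Section~\ref{sec:model} defines the CFMA region and gives the necessary condition behind all our converses. Section~\ref{sec:general} deals with arbitrary gains and Section~\ref{sec:sym} with the symmetric MAC. The longer derivations are in the appendices.

Bold letters denote vectors and matrices, logarithms are to base $2$, and $[m]:=\{1,\ldots,m\}$. We write $v(k)$ or $v_k$ for the $k$-th coordinate of a vector $\ve v$, and $\Sigma\ve v$ for the sum of its coordinates.

\section{The CFMA region and a necessary condition}\label{sec:model}

The channel is $\ve y=\sum_{k=1}^Kh_k\ve x_k+\ve z$ with $K\ge2$, real gains $h_k\ne0$, power constraint $P$, and white Gaussian noise of unit variance. Signs can be absorbed by the transmitters, so only $S_k:=h_k^2P$ and $g_k:=\sqrt{S_k}$ matter. For a rate tuple $\ve R$ and a set $T\subseteq[K]$ put
\begin{align*}
r_k:=2^{R_k},\quad \rho_k:=r_k^2,\quad r(T):=\prod_{k\in T}r_k,\quad \rho(T):=r(T)^2,\quad S(T):=\sum_{k\in T}S_k.
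\end{align*}
The capacity region is given by $\rho(T)\le1+S(T)$ for all $T$ \cite[Ch.~15]{CT}. We call $T$ \emph{tight} if equality holds. The \emph{dominant face} $\mathcal D$ is the part of the region where $[K]$ is tight. All rates on $\mathcal D$ are positive. Its \emph{corners} are the points having a chain of tight sets of sizes $1,\ldots,K$.

Let $\ve G:=\ve I+\ve g\ve g^T$ and $G(\ve x):=\ve x^T\ve G\ve x$. The principal minor of $\ve G$ on $T$ is $1+S(T)$. If the coordinates of $\ve x$ outside a set $J$ are fixed, completing the square gives
\begin{align}
\min_{\ve x_J}G(\ve x)=\sum_{k\notin J}x_k^2+\frac{\big(\sum_{k\notin J}g_kx_k\big)^2}{1+S(J)}. \label{eq:schur}
\end{align}
The unique minimizer is $x_j=-g_j\sum_{k\notin J}g_kx_k/(1+S(J))$, $j\in J$.

\subsection{Achievable rate tuples}

Let $\ve A$ be a nonsingular $K\times K$ integer matrix, and let $\ve B=\text{diag}(\beta_1,\ldots,\beta_K)$ with real $\beta_k\ne0$. Let $\sigma_1,\ldots,\sigma_K>0$ be the diagonal entries of the lower triangular Cholesky factor $\ve L$ of $\ve A\ve B\ve G^{-1}\ve B\ve A^T$. The coding theorem we use is \cite[Thm.~4]{ZG}: with one nested lattice code per user and $K$ single-user lattice decodings, $\ve R$ is achievable if
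\begin{align}
r_k\sigma_\ell\le|\beta_k|\qquad\text{whenever }a_{\ell k}\ne0. \label{eq:cf}
\end{align}

If $\boldsymbol\xi$ is a centered Gaussian vector with covariance $\ve G^{-1}$, then $\sigma_\ell^2$ is the variance of the $\ell$-th sum $\sum_ka_{\ell k}\beta_k\xi_k$ given the preceding sums. A row of $\ve A$ that is a unit vector decodes a single user. Given $\xi_{m+1},\ldots,\xi_K$, the remaining coordinates have the covariance belonging to the channel with the users $[m]$ only. User $m$ can then be decoded with $\rho_m=(1+S([m]))/(1+S([m-1]))$. In particular all corners are achieved.

Algebraic successive cancellation \cite{OEN14,NCNC} uses earlier sums to eliminate codewords from later ones. To cover this variant in our converses, we relax \eqref{eq:cf} to
\begin{align}
r_k\sigma_\ell\le|\beta_k|\qquad\text{whenever }\tilde a_{\ell k}\ne0, \label{eq:cf2}
\end{align}
where $\tilde{\ve A}=\ve F\ve A$ and $\ve F$ is any real lower triangular matrix with unit diagonal.

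\begin{definition}[CFMA region]
The region $\mathcal R$ is the closure of the set of positive rate tuples that satisfy \eqref{eq:cf2} for some $\ve A,\ve B,\ve F$. We say that CFMA \emph{attains} $\ve R$ if $\ve R\in\mathcal R$.
\end{definition}

All our achievability results satisfy \eqref{eq:cf} itself. Hence every result below holds for both versions of the scheme.

\subsection{A necessary condition}

Call a nonzero vector $\ve x$ \emph{admissible} for $\ve R$ if, for each $k$, either $x_k=0$ or $|x_k|\ge1/r_k$. The next lemma records what the integrality of $\ve A$ implies on the dominant face.

\begin{lemma}[An orthonormal basis]\label{lem:basis}
If $\ve R\in\mathcal R\cap\mathcal D$, there are vectors $\ve v_1,\ldots,\ve v_K\in\mathbb R^K$ with $\ve v_i^T\ve G\ve v_j=\delta_{ij}$ and the following properties.
\begin{enumerate}
\item[(i)] Each $i\times i$ minor of $(\ve v_1\cdots\ve v_i)$ is zero or has modulus at least $1/r(I)$, where $I$ is its row set.
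\item[(ii)] If $v_1(k)=\cdots=v_{i-1}(k)=0$, then $v_i(k)=0$ or $|v_i(k)|\ge1/r_k$. In particular $\ve v_1$ is admissible.
\item[(iii)] For some $k$, the number $r_k|v_1(k)|$ is a positive integer.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:basis}.
\end{IEEEproof}

If $\ve v_1,\ldots,\ve v_i$ are all supported on a set $J$ of size $i$, their minor on $J$ has modulus $(1+S(J))^{-1/2}$. By (i), $J$ is then tight.

\begin{lemma}[Cut condition]\label{lem:cut}
Let $\ve R\in\mathcal R\cap\mathcal D$ and $J\subsetneq[K]$. There is an admissible $\ve x$, supported outside $J$, with
\begin{align}
\sum_kx_k^2+\frac{\big(\sum_kg_kx_k\big)^2}{1+S(J)}\le1. \label{eq:cut}
\end{align}
Consequently, either some $k\notin J$ has $\rho_k\ge1+S_k/(1+S(J))$, or two users $j,k\notin J$ have $1/\rho_j+1/\rho_k\le1$.
\end{lemma}
\begin{IEEEproof}
Take the first $\ve v_i$ that is not supported on $J$, and let $\ve x$ be its part outside $J$. It is admissible by (ii), and \eqref{eq:schur} gives \eqref{eq:cut}. The two alternatives correspond to $\ve x$ having one nonzero coordinate or several.
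\end{IEEEproof}

\section{The $K$-user Gaussian MAC}\label{sec:general}

In this section the gains are arbitrary. We first show that a condition on pairs of users suffices to attain a point of $\mathcal D$.

\begin{definition}[Linked users]
Let $\ve R\in\mathcal D$. Two users $j\ne k$ are \emph{linked} if there are a set $T\subseteq[K]\setminus\{j,k\}$, possibly empty, and real numbers with $|x_j|\ge1/r_j$ and $|x_k|\ge1/r_k$, such that
\begin{align}
(1+S(T))(x_j^2+x_k^2)+(g_jx_j+g_kx_k)^2<\rho(T). \label{eq:link}
\end{align}
\end{definition}

\begin{theorem}[Achievability for arbitrary gains]\label{thm:graph}
Let $\ve R\in\mathcal D$. If the graph of linked pairs on $[K]$ is connected, then $\ve R$ satisfies \eqref{eq:cf} with a unimodular matrix $\ve A$ whose entries are $0$ or $1$.
\end{theorem}

\begin{IEEEproof}
We restate the claim in a form suited to induction. For a list of vectors in a Euclidean space, let $\vol$ denote the square root of its Gram determinant. Call a family $(\ve e_k)_{k\in I}$ \emph{balanced} if $\vol(\ve e_T)\ge1$ for all $T\subseteq I$, with equality for $T=I$. Call $j,k\in I$ linked if
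\begin{align}
\vol(\ve e_T,\,y_j\ve e_j+y_k\ve e_k)<1 \label{eq:link2}
\end{align}
for some $T\subseteq I\setminus\{j,k\}$ and $|y_j|,|y_k|\ge1$.

Let $(W_k)_{k\in I}$ be Gaussian with density proportional to $\exp(-\frac12\|\sum_kW_k\ve e_k\|^2)$. A \emph{solution} is a unimodular $0/1$ matrix $\ve A$ together with real numbers $t_k\ne0$, such that the successive conditional standard deviations $\sigma_\ell$ of the sums $\sum_ka_{\ell k}t_kW_k$ satisfy $\sigma_\ell\le|t_k|$ whenever $a_{\ell k}\ne0$. Multiplying all $t_k$ by a common nonzero number preserves a solution.

For the MAC, give $\mathbb R^K$ the inner product $\ve G$, and let $\ve e_k$ be the $k$-th unit vector divided by $r_k$. Then $\vol(\ve e_T)^2=(1+S(T))/\rho(T)$, so the family is balanced. By \eqref{eq:schur}, conditions \eqref{eq:link} and \eqref{eq:link2} agree. Since $W_k=r_k\xi_k$, a solution gives \eqref{eq:cf} with $\beta_k=t_kr_k$. It remains to show that every balanced family with a connected graph has a solution. We use induction on $|I|$, the case $|I|=1$ being trivial.

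\textbf{Splitting.} Take a linked pair, and divide the last vector in \eqref{eq:link2} by its coefficient of smaller modulus. After naming the two users suitably, we obtain $\ve w=\ve e_k-c\ve e_j$ with $|c|\ge1$ and $\min_T\vol(\ve e_T,\ve w)<1$, where $T$ ranges over the subsets of $I\setminus\{j,k\}$. This minimum is continuous in $c$ and tends to infinity with $|c|$. We may therefore increase $|c|$ until it equals $1$.

Fix a minimizing $T$ and put $U:=I\setminus(T\cup\{j,k\})$. Let $\mathcal F$ be the span of $(\ve e_T,\ve w)$, and let a bar denote orthogonal projection onto $\mathcal F^\perp$. Define the \emph{lower} family $(\ve e_T,\ve w)$, indexed by $T\cup\{*\}$, and the \emph{upper} family $(\bar{\ve e}_U,\bar{\ve e}_j)$, indexed by $U\cup\{*\}$. Both have fewer than $|I|$ members.

The lower family is balanced by the choice of $c$ and $T$. The upper one is balanced because, for $U'\subseteq U$,
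\begin{align*}
\vol(\bar{\ve e}_{U'})=\vol(\ve e_{T\cup U'},\ve w)\ge1,\qquad
\vol(\bar{\ve e}_{U'},\bar{\ve e}_j)=\vol(\ve e_{T\cup U'\cup\{j,k\}})\ge1,
\end{align*}
with equality in the second relation for $U'=U$. Appendix~\ref{app:links} shows that both families have connected graphs. By induction, both have solutions.

\textbf{Gluing.} We have
\begin{align*}
\sum_{i\in I}W_i\ve e_i=\sum_{i\in T}W_i\ve e_i+W_k\ve w+\sum_{i\in U}W_i\ve e_i+(W_j+cW_k)\ve e_j.
\end{align*}
Thus $(W_U,W_j+cW_k)$ is the Gaussian vector of the upper family. Conditionally on it, $(W_T,W_k)$ has the covariance belonging to the lower family.

Let $t_j$ be the number that the upper solution assigns to $*$. Rescale the lower solution so that it assigns $t_k:=ct_j$ to $*$. Decode first the sums of the upper solution, in which the term for $*$ is
\begin{align*}
t_j(W_j+cW_k)=t_jW_j+t_kW_k.
\end{align*}
These sums determine $(W_U,W_j+cW_k)$. Then decode the sums of the lower solution, in which the term for $*$ is $t_kW_k$.

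All $\sigma_\ell$ keep their values. The only new constraints are those of user $k$ in the upper sums, and they hold because $|t_k|\ge|t_j|$. The combined matrix has entries $0$ or $1$. Subtracting column $j$ from column $k$ makes it block diagonal with unimodular blocks, so it is unimodular.
\end{IEEEproof}

\begin{remark}\label{rem:two}
For $K=2$ both smaller families have one member, so the proof also works with $\le$ in \eqref{eq:link}. By Lemma~\ref{lem:cut} with $J=\emptyset$, this weak form is necessary for a point that is not a corner. The criterion is therefore exact for two users.
\end{remark}

\begin{corollary}[Fixed gains]\label{cor:kappa}
Let $S_1\ge\cdots\ge S_K$ and $\kappa:=\max_{k<K}h_k^2/h_{k+1}^2$. At every power $P$, CFMA attains each $\ve R\in\mathcal D$ with $\min_kR_k>\frac12\log(1+\kappa)$. For fixed gains, the fraction of the volume of $\mathcal D$ that is not attained is $O(1/\log P)$ as $P\to\infty$.
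\end{corollary}
\begin{IEEEproof}
Take $T=\emptyset$ and $(x_j,x_k)=(1-\epsilon)(g_k,-g_j)/\sqrt{S_j+S_k}$ with small $\epsilon>0$. This shows that $j$ and $k$ are linked if $\rho_j>1+S_j/S_k$ and $\rho_k>1+S_k/S_j$. Hence consecutive users are linked, and Theorem~\ref{thm:graph} applies.

Let $C$ be the sum capacity. Fix a constant $c$ larger than $\frac12\log(1+\kappa)$ and $\frac12\log(S([K])/S_K)$; neither number depends on $P$. The simplex $\{R_k\ge c,\ \sum_kR_k=C\}$ lies in $\mathcal D$ and is attained. The face $\mathcal D$ lies in the simplex $\{R_k\ge0,\ \sum_kR_k=C\}$. For $C>Kc$, the ratio of the volumes of these simplices is $(1-Kc/C)^{K-1}$.
\end{IEEEproof}

We can now extend \cite[Thm.~3]{ZG} to any number of users.

\begin{theorem}[Reaching the dominant face]\label{thm:cases}
Let $S_1\ge\cdots\ge S_K$ and $\gamma:=\gamma(S_1,S_2)$.

\textbf{Case I:} If $\gamma<3/4$, the only points of $\mathcal D$ attained by CFMA are the corners.

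\textbf{Case II:} If $\gamma\ge3/4$, CFMA attains a point of $\mathcal D$ that is not a corner.

\textbf{Case III:} CFMA attains all of $\mathcal D$ if and only if $K=2$ and $\gamma\ge1$. For $K\ge3$ it misses the nonempty, relatively open set of all $\ve R\in\mathcal D$ with
\begin{align}
\rho_k<1+\frac{S_k}{1+S([K-2])},\qquad k=K-1,K. \label{eq:hole}
\end{align}
\end{theorem}

\begin{IEEEproof}
In \textbf{Case I}, suppose that $\ve R\in\mathcal R\cap\mathcal D$ is not a corner. By the observation after Lemma~\ref{lem:basis}, there is a first $i$ for which $\ve v_1,\ldots,\ve v_i$ do not span a coordinate subspace. The earlier vectors span the coordinate subspace of a tight set $J$, possibly empty. The part $\ve x$ of $\ve v_i$ outside $J$ is admissible, satisfies \eqref{eq:cut}, and has at least two nonzero coordinates.

Put $S_k':=S_k/(1+S(J))$. Since $J$ is tight, $\rho(T)\le1+S'(T)$ for all $T$ disjoint from $J$. The function \eqref{eq:gamma} increases in both arguments, so it suffices to find $j\ne k$ with $\gamma':=\gamma(S_j',S_k')\ge3/4$.

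If the support of $\ve x$ is $\{j,k\}$, then $|x_jx_k|\ge(1+S_j'+S_k')^{-1/2}$, and \eqref{eq:cut} gives
\begin{align*}
1\ge2|x_jx_k|\Big(\sqrt{(1+S_j')(1+S_k')}-\sqrt{S_j'S_k'}\Big)\ge2\big(\sqrt{1+\gamma'^2}-\gamma'\big).
\end{align*}
This means $\gamma'\ge3/4$. If the support is larger, let $j,k$ be its two strongest users, with $S_j'\ge S_k'$. Then \eqref{eq:cut} gives $1/(1+S_j')+2/(1+S_k')\le1$. Hence $S_k'\ge1+2/S_j'$ and $S_j'\ge2$, so that
\begin{align*}
\gamma'^2\ge\frac{S_j'+2}{S_j'+2+2/S_j'}\ge\frac45.
\end{align*}

In \textbf{Case II}, decode the users $K,\ldots,3$ one at a time, and put $\rho_k=(1+S_k)/\sqrt{1+\gamma^2}$ for $k=1,2$. Then $\rho_1\rho_2=1+S_1+S_2$, so we have a point of $\mathcal D$ that is not a corner. In the remaining two-user channel, the vector $(1/r_1,-1/r_2)$ has $G$-value $2(\sqrt{1+\gamma^2}-\gamma)\le1$. Remark~\ref{rem:two} applies.

In \textbf{Case III}, first let $K=2$. That $\gamma\ge1$ suffices is \cite[Thm.~3]{ZG}. Let $\gamma<1$. At the corner with $\rho_1=1+S_1$ we have
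\begin{align*}
G(\ve x)=(r_1x_1+\gamma r_2x_2)^2+(r_2x_2)^2,
\end{align*}
which exceeds $1$ whenever $r_1|x_1|\ge1$ and $r_2|x_2|\ge1$. By compactness of $\{G\le1\}$, the same is true for all nearby $\ve R$. By Remark~\ref{rem:two}, the nearby points of $\mathcal D$ other than the corner are not attained.

Now let $K\ge3$ and $J=[K-2]$. The right side of \eqref{eq:hole} is less than $2$, so both alternatives in Lemma~\ref{lem:cut} fail. To see that the set is nonempty, take two corners at which $J$ is tight and the users $K-1,K$ are decoded in opposite orders. Their midpoint satisfies \eqref{eq:hole}.
\end{IEEEproof}

\subsection{On the dependence on the gains}

The rate threshold in Corollary~\ref{cor:kappa} cannot be replaced by an absolute constant.

\begin{proposition}[No uniform rate threshold]
For every $\rho>1$ there is a three-user MAC for which the tuple with $\rho_1=\rho_2=\rho_3=\rho$ lies in $\mathcal D$ but is not attained by CFMA.
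\end{proposition}
\begin{IEEEproof}
Let $(S_1,S_2,S_3)=(\rho-1)(1,\rho,\rho^2)+\epsilon(1,\rho,-1-\rho)$. For $\epsilon=0$, the nonempty tight sets are exactly $\{1\}$, $\{1,2\}$ and $[3]$. For small $\epsilon>0$ the first two become strict, so the tuple stays in $\mathcal D$. We show that every admissible $\ve x$ then has $G(\ve x)>1$, so that Lemma~\ref{lem:cut} fails for $J=\emptyset$.

For $\epsilon=0$, \eqref{eq:schur} gives $G(\ve x)\ge\rho x_3^2$, with equality only if $|x_1|=(1-1/\rho)|x_3|$. If $|x_3|\ge\rho^{-1/2}$ and $G(\ve x)\le1$, it follows that $0<|x_1|<\rho^{-1/2}$. Thus $G(\ve x)>1$ for all admissible $\ve x$ with $x_3\ne0$. By compactness this persists for small $\epsilon>0$.

If $x_3=0\ne x_2$, then
\begin{align*}
G(\ve x)\ge\frac{1+S_1+S_2}{\rho(1+S_1)}=\frac{\rho^2+\epsilon\rho+\epsilon}{\rho^2+\epsilon\rho}>1.
\end{align*}
If only $x_1$ is nonzero, then $G(\ve x)\ge(\rho+\epsilon)/\rho>1$.
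\end{IEEEproof}

\section{The symmetric Gaussian MAC}\label{sec:sym}

From now on $S_k=P$ for all $k$. Let $\ve R\in\mathcal D$, and number the users so that $R_1\ge\cdots\ge R_K$. Put
\begin{align*}
s_m:=1+mP,\qquad D_m:=\rho_1\cdots\rho_m\le s_m,
\end{align*}
and let $n\ge1$ be the least index with $D_n=s_n$. In the relative interior of $\mathcal D$ we have $n=K$. The first condition we need is
\begin{align}
\rho_m\ge s_m/s_{m-1},\qquad m=2,\ldots,K. \label{eq:A}
\end{align}
When it holds, define positive numbers by $\beta_1:=r_1$ and
\begin{align}
\beta_{m+1}:=\frac{Pb_m+\sqrt{D_m(\rho_{m+1}s_m-s_{m+1})}}{s_m},\qquad b_m:=\beta_1+\cdots+\beta_m. \label{eq:rec}
\end{align}
The step from $\beta_1$ to $\beta_2$ solves the quadratic equation used for two users in \cite{ZG}. The second condition is
\begin{align}
\beta_m\ge r_m,\qquad m=2,\ldots,n. \label{eq:B}
\end{align}

\begin{theorem}[The exact region for the symmetric MAC]\label{thm:sym}
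For every $K\ge2$ and $P>0$, CFMA attains $\ve R\in\mathcal D$ if and only if \eqref{eq:A} and \eqref{eq:B} hold. In that case it suffices to use the scalings \eqref{eq:rec} and to decode the users $K,\ldots,n+1$ singly, then the sum of the users $1,\ldots,n$, and then the users $n,\ldots,2$ singly.

Given \eqref{eq:A}, condition \eqref{eq:B} has to be checked only for $m\le5$. If $P\ge P_0:=(5+\sqrt{33})/4\approx2.69$, it has to be checked only for $m=2$. If $P\ge2^{K+1}/K$, it holds automatically.
\end{theorem}

\begin{IEEEproof}
For $\ve y\in\mathbb R^m$ let $\Delta_m(\ve y):=s_m\|\ve y\|^2-P(\Sigma\ve y)^2$. Expanding both sides verifies
\begin{align}
\Delta_{m+1}(\ve y,\zeta)=\frac{s_{m+1}}{s_m}\Delta_m(\ve y)+s_m\Big(\zeta-\frac{P\,\Sigma\ve y}{s_m}\Big)^2. \label{eq:square}
\end{align}
Since $\Delta_1(\beta_1)=\rho_1$, the recursion \eqref{eq:rec} and the Cauchy--Schwarz inequality give
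\begin{align}
D_m=\Delta_m(\beta_1,\ldots,\beta_m)\ge b_m^2/m. \label{eq:Dm}
\end{align}

\textbf{Achievability.} Assume \eqref{eq:A} and \eqref{eq:B}. The ratio $D_m/s_m$ is nondecreasing and at most $1$. Hence $\rho_m=s_m/s_{m-1}$ for $m>n$, and these users can be decoded singly.

Write $\Var_m$ for variance conditional on $\xi_{m+1},\ldots,\xi_K$, and put $Z_m:=\sum_{k\le m}\beta_k\xi_k$. The conditional covariance of $(\xi_1,\ldots,\xi_m)$ is $\ve I-(P/s_m)\ve 1\ve 1^T$. By \eqref{eq:Dm}, $\Var_m(Z_m)=D_m/s_m$. The sum of the first $n$ users therefore has $\sigma=1$, and \eqref{eq:cf} for this sum is \eqref{eq:B} together with $\beta_1=r_1$.

When user $m\in\{2,\ldots,n\}$ is decoded, $Z_m$ and $\xi_{m+1},\ldots,\xi_K$ are known. Computing the determinant of the conditional covariance of $(Z_m,\xi_m)$ in two ways gives
\begin{align*}
\frac{D_m}{s_m}\,\Var_m(\xi_m\mid Z_m)=\Var_m(\xi_m)\,\Var_{m-1}(Z_{m-1})=\frac{s_{m-1}}{s_m}\cdot\frac{D_{m-1}}{s_{m-1}}.
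\end{align*}
Thus $\Var_m(\xi_m\mid Z_m)=1/\rho_m$, and \eqref{eq:cf} holds with equality.

\textbf{Converse.} Apply Lemma~\ref{lem:cut} with $J=[m-1]$, $m\ge2$. The first alternative gives $\rho_m\ge s_m/s_{m-1}$. The second gives $\rho_m\ge2>s_m/s_{m-1}$. This proves \eqref{eq:A}. The necessity of \eqref{eq:B} is proved in Appendix~\ref{app:sym}.

\textbf{Reduction of the conditions.} Suppose that $\beta_k\ge r_k$ for $k\le m$. If $\rho_{m+1}\ge1+1/m$, then $\rho_{m+1}s_m-s_{m+1}\ge1/m$. By \eqref{eq:Dm}, the square root in \eqref{eq:rec} is then at least $b_m/m$. Hence
\begin{align}
\rho_{m+1}\ge1+\frac1m\quad\Longrightarrow\quad\beta_{m+1}\ge\frac{b_m}{m}\ge r_{m+1}. \label{eq:large}
\end{align}
Lemma~\ref{lem:fail} in Appendix~\ref{app:sym} shows that a first failure of \eqref{eq:B} at an index above $2$ requires $P<P_0$ and an index at most $5$.

Finally let $P\ge2^{K+1}/K$, so that $P\ge4>P_0$, and suppose $\beta_2<r_2$. Then $\rho_2<2$ by \eqref{eq:large}. Also $Pr_1/s_1\le\beta_2<\sqrt2$, so $\rho_1<2(1+1/P)^2<4$. Hence $s_K=D_K<2^{K+1}\le KP$, which is impossible.
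\end{IEEEproof}

\subsection{The example of three users}

For $K=3$, the inequality \eqref{eq:A} with $m=3$ holds on all of $\mathcal D$. For $P\ge16/3$, a point of $\mathcal D$ is therefore missed exactly when two of its rates are below $\frac12\log\frac{1+2P}{1+P}$. These are the three triangles observed numerically in \cite{ZG} for $P=8$. Theorem~\ref{thm:sym} shows that no coefficient matrix reaches into them.

\subsection{The symmetric capacity}

Conjecture~1 of \cite{ZG} is the following statement. Let $\ve C$ be the identity matrix with its first row replaced by $(1,c_2,\ldots,c_K)$. For all $P$ above some $P^*(K)$, there are real numbers $|c_k|\ge1$ for which the Cholesky factor of $\ve C\ve G^{-1}\ve C^T$ has constant diagonal.

\begin{corollary}[Symmetric capacity]
On the symmetric MAC, CFMA attains every $\ve R\in\mathcal D$ whose rates are all at least $1/2$. It attains the point $R_1=\cdots=R_K=\frac1{2K}\log(1+KP)$ if and only if
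\begin{align*}
P\ge\frac{2^K-1}{K}.
\end{align*}
The conjecture holds with $P^*(K)=(2^K-1)/K$, and with no smaller value.
\end{corollary}
\begin{IEEEproof}
If all $\rho_k\ge2$, then \eqref{eq:A} holds, and \eqref{eq:B} follows from \eqref{eq:large} by induction.

At the symmetric point, $\rho_k=\rho:=(1+KP)^{1/K}<1+P$. Lemma~\ref{lem:cut} with $J=\emptyset$ then requires $\rho\ge2$, which is the stated bound on $P$.

At this point $n=K$, because $s_m^{1/m}$ is strictly decreasing. If $\rho\ge2$, put $c_k:=\beta_{K+2-k}/\beta_1\ge1$. Up to the order of the users, the squared diagonal entries of the Cholesky factor are $\Var(Z_K)/\beta_1^2$ and the numbers $\Var_m(\xi_m\mid Z_m)$. All of them equal $1/\rho$.

Conversely, a constant diagonal must equal $\rho^{-1/2}$, since $\det\ve C=1$ and $\det\ve G=\rho^K$. If also $|c_k|\ge1$, then \eqref{eq:cf} holds at the symmetric point with the scalings $(1,c_2,\ldots,c_K)$. Hence $\rho\ge2$.
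\end{IEEEproof}

For $K=2,3,4,5$ the thresholds are $3/2$, $7/3$, $15/4$ and $31/5$. Those for $K=2,4$ agree with the numerical values in \cite[Table~II]{ZG}. Those for $K=3,5$ correct the intervals $[2.23,2.24]$ and $[7.07,7.08]$ listed there. For example, with $K=5$ and $P=6.2$ the recursion gives $(c_2,\ldots,c_5)\approx(1.59,1.39,1.21,1)$.

\section{Concluding Remarks}

On the symmetric MAC, one proper sum and $K-1$ single codewords attain every point of the dominant face that any choice of integer sums can attain. With fixed unequal gains, sums with coefficients $0$ and $1$ attain almost all of the face at high SNR. The whole face, however, can be attained only with two users.

The exact attained set for unequal gains and $K\ge3$ remains open; Theorem~\ref{thm:graph} and Lemma~\ref{lem:cut} give inner and outer bounds. Our converses concern the region $\mathcal R$, with one codebook and one scaling per user. They do not apply to schemes that add rate splitting, time-sharing or joint decoding.

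\appendices

\section{The proof of Lemma~\ref{lem:basis}}\label{app:basis}

First consider any positive tuple satisfying \eqref{eq:cf2}, and put $\theta:=r([K])/\sqrt{\det\ve G}$. Let $\ve M:=\ve L^{-1}\ve A\ve B$, and let $\ve v_i$ be column $K+1-i$ of $\ve M^{-1}=\ve B^{-1}\ve A^{-1}\ve L$. Since $\ve M\ve G^{-1}\ve M^T=\ve I$, these vectors are orthonormal for $\ve G$, and
\begin{align}
\sqrt{\det\ve G}=|\det\ve M|=|\det\ve A|\,\frac{\prod_k|\beta_k|}{\prod_\ell\sigma_\ell}. \label{eq:detM}
\end{align}
Suppose that the submatrix of $\tilde{\ve A}$ with rows $\Lambda$ and columns $I$ is nonsingular. Some term in its determinant is nonzero, so \eqref{eq:cf2} gives
\begin{align}
\prod_{\ell\in\Lambda}\sigma_\ell\le\prod_{k\in I}\frac{|\beta_k|}{r_k}. \label{eq:match}
\end{align}

\emph{Minors.} Let $|I|=i$ and $p=K-i$. The minor of $\ve M$ with rows $[p]$ and columns $I^c$ equals
\begin{align*}
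\det\ve A_{[p],I^c}\,\frac{\prod_{k\in I^c}\beta_k}{\sigma_1\cdots\sigma_p}.
\end{align*}
Here $\det\ve A_{[p],I^c}=\det\tilde{\ve A}_{[p],I^c}$ is an integer. By \eqref{eq:match}, the minor is zero or has modulus at least $r(I^c)$. By Jacobi's formula for the minors of an inverse, the minor of $(\ve v_1\cdots\ve v_i)$ on $I$ is zero or has modulus at least $r(I^c)/\sqrt{\det\ve G}=\theta/r(I)$.

\emph{Coordinates.} Let $\ell=K+1-i$, and suppose $v_1(k)=\cdots=v_{i-1}(k)=0$. As $\ve L$ is lower triangular and invertible, row $k$ of $\ve A^{-1}$ vanishes in the columns after $\ell$. Therefore
\begin{align*}
v_i(k)=\frac{\sigma_\ell}{\beta_k}(\ve A^{-1})_{k\ell},\qquad(\tilde{\ve A}^{-1})_{k\ell}=(\ve A^{-1})_{k\ell}=\frac{N}{\det\ve A}
\end{align*}
for an integer $N$. If $N\ne0$, deleting row $\ell$ and column $k$ from $\tilde{\ve A}$ leaves a nonsingular matrix. Then \eqref{eq:detM} and \eqref{eq:match} give
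\begin{align}
r_k|v_i(k)|=|N|\,\tau,\qquad\tau:=\frac{r_k\sigma_\ell}{|\beta_k|\,|\det\ve A|}\ge\theta. \label{eq:tau}
\end{align}
For $i=1$, the identity $\sum_k\tilde a_{Kk}(\tilde{\ve A}^{-1})_{kK}=1$ provides a $k$ with $N\ne0$ and $\tilde a_{Kk}\ne0$. For this $k$ we also have $\tau\le1$, by \eqref{eq:cf2}.

\emph{Passing to the limit.} Now take a sequence of such tuples converging to $\ve R\in\mathcal D$. Then $\theta\to1$. Orthonormal bases form a compact set, so we may assume that the bases converge. Property (i) follows at once. Property (iii) follows from \eqref{eq:tau} with $\theta\le\tau\le1$, along a subsequence on which $k$ and the bounded integer $N$ are constant.

For (ii), suppose that the first $i-1$ limit vectors vanish in coordinate $k$. Along the sequence, all maximal minors of $(\ve v_1\cdots\ve v_{i-1})$ that involve row $k$ tend to zero. By the lower bound on nonzero minors, they are eventually zero. In a matrix of full column rank, every nonzero row occurs in some nonzero maximal minor. Hence row $k$ is eventually zero, \eqref{eq:tau} applies whenever $v_i(k)\ne0$, and (ii) holds in the limit.

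\section{Derivations in the proof of Theorem~\ref{thm:graph}}\label{app:links}

Identify $j$ and $k$ to a single vertex $*$. We show that every link $\{a,b\}\ne\{j,k\}$ becomes a link of the lower family or of the upper family. The identified graph is connected, and the vertex sets $T\cup\{*\}$ and $U\cup\{*\}$ meet only in $*$. It follows that both smaller graphs are connected.

Let $\vol(\ve e_{T'},\ve w')<1$, where $\ve w'=y_a\ve e_a+y_b\ve e_b$ and $|y_a|,|y_b|\ge1$. By volume-preserving operations we turn this list into two lists $\mathcal L_1,\mathcal L_2$, with $\mathcal L_1$ contained in $\mathcal F$. Orthogonal projection does not increase volume, so
\begin{align}
\vol(\mathcal L_1)\vol(\bar{\mathcal L}_2)\le\vol(\mathcal L_1,\mathcal L_2)<1. \label{eq:split}
\end{align}
Call a list \emph{plain} if it consists of distinct members of the lower family, or of the upper family, each multiplied by a number of modulus at least $1$. Plain lists have volume at least $1$. Thus $\mathcal L_1$ and $\bar{\mathcal L}_2$ cannot both be plain, and if one is plain, the other has volume less than $1$.

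Note that $\bar{\ve e}_k=c\bar{\ve e}_j$ with $|c|\ge1$, and that $\bar{\ve e}_i=\ve 0$ for $i\in T$. We always put $\ve e_{T'\cap T}$ in $\mathcal L_1$ and $\ve e_{T'\cap U}$ in $\mathcal L_2$.

\emph{1) Neither $a$ nor $b$ is in $\{j,k\}$.} If $T'$ contains both $j$ and $k$, replace $\ve e_k$ by $\ve w$, and put $\ve w$ in $\mathcal L_1$ and $\ve e_j$ in $\mathcal L_2$. If it contains only one of them, put that vector in $\mathcal L_2$.

If $a,b\in T$, put $\ve w'$ in $\mathcal L_1$. Then $\bar{\mathcal L}_2$ is plain, so $\mathcal L_1$ links $a$ and $b$ in the lower family. Otherwise put $\ve w'$ in $\mathcal L_2$, so that $\mathcal L_1$ is plain. If exactly one of $a,b$ were in $T$, then $\bar{\mathcal L}_2$ would be plain too. Hence $a,b\in U$, and they are linked in the upper family.

In the remaining cases we may assume $\{j,k\}=\{b,b'\}$ and $a\notin\{j,k\}$.

\emph{2) $b'\notin T'$.} Put $\ve w'$ in $\mathcal L_2$, so that $\mathcal L_1$ is plain. If $a\in T$, then $\bar{\mathcal L}_2$ is plain too, which is impossible. Hence $a\in U$, and $a$ is linked to $*$ in the upper family.

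\emph{3) $b'\in T'$.} Without changing the volume, replace the pair $(\ve e_{b'},\ve w')$ by
\begin{align*}
(\ve e_j,\ y_a\ve e_a+y_b\ve w)\quad\text{if }b=k,\qquad
(\ve e_k/c,\ cy_a\ve e_a-y_b\ve w)\quad\text{if }b=j.
\end{align*}
The first vector projects to $\bar{\ve e}_j$; put it in $\mathcal L_2$. If $a\in U$, putting the second vector in $\mathcal L_2$ makes both lists in \eqref{eq:split} plain, which is impossible. Hence $a\in T$, and we put the second vector in $\mathcal L_1$. Then $\bar{\mathcal L}_2$ is plain, and $a$ is linked to $*$ in the lower family.

\section{Derivations in the proof of Theorem~\ref{thm:sym}}\label{app:sym}

Condition \eqref{eq:A} is assumed throughout this appendix. The first lemma locates the possible failures of \eqref{eq:B}.

\begin{lemma}[Where the recursion can fail]\label{lem:fail}
Let $2\le m<K$. Suppose $\beta_k\ge r_k$ for $k\le m$ and $\beta_{m+1}<r_{m+1}$. Then $\rho_1+\rho_2\ge4$, $3/2\le P<P_0$, $m\le4$, and
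\begin{align}
\rho_{k+1}<1+1/k,\qquad k=2,\ldots,m. \label{eq:small}
\end{align}
\end{lemma}
\begin{IEEEproof}
We have
\begin{align*}
\rho_1\rho_2=\beta_1^2+\beta_2^2+P(\beta_1-\beta_2)^2\ge\rho_1+\rho_2\ge2r_1r_2.
\end{align*}
Hence $r_1r_2\ge2$. This gives $\rho_1+\rho_2\ge4$ and $b_2\ge2\sqrt2$. It also gives $s_2\ge4$, that is, $P\ge3/2$.

By \eqref{eq:large}, $\rho_{m+1}<1+1/m$. Thus $\eta:=\rho_{m+1}-s_{m+1}/s_m$ satisfies $0\le\eta<1/s_m$. With $\mu_k:=Pb_k/s_k$ we get
\begin{align*}
\beta_{m+1}=\mu_m+\sqrt{D_m\eta/s_m}\ge\mu_m+\eta.
\end{align*}
If $\mu_m^2\ge s_{m+1}/s_m$, then $r_{m+1}\le\sqrt{\mu_m^2+\eta}\le\mu_m+\eta$, contrary to the hypothesis. So $\mu_m^2<s_{m+1}/s_m$.

The sequence $\mu_k$ is nondecreasing, since $\mu_{k+1}$ is a weighted average of $\mu_k$ and $\beta_{k+1}\ge\mu_k$. The ratio $s_{k+1}/s_k$ is decreasing. Hence $\mu_k^2<s_{k+1}/s_k$ for all $k\le m$, which reads
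\begin{align*}
b_k^2<(k+1/P)(k+1+1/P).
\end{align*}
For $k=2$ this gives $2P^2-5P-1<0$, that is, $P<P_0$. In general it gives
\begin{align}
b_k<k+\tfrac12+\tfrac1P\le k+\tfrac76,\qquad k\le m. \label{eq:bk}
\end{align}

From \eqref{eq:A} and $P\ge3/2$ we have $\rho_3\ge11/8$, $\rho_4\ge14/11$ and $\rho_5\ge17/14$, as far as these users exist. Hence $r_3>1.172$, $r_4>1.128$ and $r_5>1.1$. If $m\ge3$, then $b_3>2.828+1.172=4$. If $m\ge5$, then $b_5>6.228$, contradicting \eqref{eq:bk}. So $m\le4$.

If $m\ge3$ and $\rho_3\ge3/2$, then \eqref{eq:large} gives $b_3\ge3b_2/2>4.24$. If $m=4$ and $\rho_4\ge4/3$, it gives $b_4\ge4b_3/3>5.33$. Both contradict \eqref{eq:bk}, which proves \eqref{eq:small}.
\end{IEEEproof}

The next lemma shows that, when the rate of the added user is small, the recursion \eqref{eq:rec} is the best possible choice.

\begin{lemma}[Comparison]\label{lem:comp}
Let $\rho_{k+1}<1+1/k$. Suppose that $\ve y\in\mathbb R^k$ satisfies $\Delta_k(\ve y)=D_k$ and $|\Sigma\ve y|\le b_k$. If $\lambda\ge1$ and $\Delta_{k+1}(\lambda\ve y,\zeta)=D_{k+1}$, then
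\begin{align*}
|\zeta|\le\beta_{k+1},\qquad|\lambda\Sigma\ve y+\zeta|\le b_{k+1}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:square},
\begin{align*}
|\zeta|\le f(\lambda):=\frac{\lambda Pb_k+\sqrt{D_k(\rho_{k+1}s_k-\lambda^2s_{k+1})}}{s_k},
\end{align*}
and $f(1)=\beta_{k+1}$. For $\lambda\ge1$ we have $\rho_{k+1}s_k-\lambda^2s_{k+1}<1/k$. Wherever this quantity is positive, the derivative of $\lambda b_k+f(\lambda)$ is therefore at most
\begin{align*}
\frac{s_{k+1}}{s_k}\big(b_k-\sqrt{kD_k}\big),
\end{align*}
which is nonpositive by \eqref{eq:Dm}. Thus $\lambda b_k+f(\lambda)\le b_{k+1}$, and both claims follow.
\end{IEEEproof}

We now prove that \eqref{eq:B} is necessary. Let $\ve R\in\mathcal R\cap\mathcal D$, and take the basis of Lemma~\ref{lem:basis}. Suppose that \eqref{eq:B} first fails at an index $m+1\le n$. Then $[k]$ is not tight for $k\le m$. In particular $\rho_1<s_1$, so $\ve v_1$ has at least two nonzero coordinates.

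\textbf{Cofactor vectors.} Whenever $\ve v_1,\ldots,\ve v_{k-1}$ are supported on $[k]$, define $\ve y_k\in\mathbb R^k$ by
\begin{align*}
\ve y_k^T\ve x=\sqrt{D_k}\,\det(\ve v_1,\ldots,\ve v_{k-1},\ve x),\qquad\ve x\in\mathbb R^k.
\end{align*}
Thus $\ve y_1=(r_1)$. The adjugate of the $k\times k$ principal block of $\ve G$ is $s_k\ve I-P\ve 1\ve 1^T$, the matrix of $\Delta_k$. By the Cauchy--Binet formula, $\Delta_k(\ve y_k)/D_k$ is the Gram determinant of $\ve v_1,\ldots,\ve v_{k-1}$. Hence $\Delta_k(\ve y_k)=D_k$.

Suppose further that $\ve v_k$ has exactly one nonzero coordinate $l$ outside $[k]$. Make the same construction for $\ve v_1,\ldots,\ve v_k$ on the coordinates $[k]\cup\{l\}$, with the factor $\sqrt{D_{k+1}}$. Expanding along row $l$ shows that the result is $\pm(\lambda\ve y_k,\zeta)$, where $\lambda=r_{k+1}|v_k(l)|$, and $|\zeta|/\sqrt{D_{k+1}}$ is the modulus of the minor of $(\ve v_1\cdots\ve v_k)$ on $[k]$. Using (i), (ii) and $r_{k+1}\ge r_l$, we obtain
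\begin{align}
\Delta_{k+1}(\lambda\ve y_k,\zeta)=D_{k+1},\qquad\lambda\ge1,\qquad\zeta=0\ \text{ or }\ |\zeta|\ge r_{k+1}. \label{eq:step}
\end{align}
If $l=k+1$, this vector is $\ve y_{k+1}$.

\textbf{The case $m=1$.} By \eqref{eq:large}, $\rho_2<2$. Since $\|\ve v_1\|\le1$, the support of $\ve v_1$ is $\{1,l\}$ for some $l\ge2$. Then \eqref{eq:step} holds with $k=1$ and $\zeta\ne0$. Lemma~\ref{lem:comp} gives $\beta_2\ge|\zeta|\ge r_2$, a contradiction.

\textbf{The case $m\ge2$.} Lemma~\ref{lem:fail} applies. In particular $1/\rho_l>2/3$ for $l\ge3$, and $1/\rho_k>1/4$ for all $k$, because $\rho_k\le1+P<4$. We show by induction on $k=2,\ldots,m$ that
\begin{align}
\ve v_1,\ldots,\ve v_{k-1}\text{ are supported on }[k],\qquad|\Sigma\ve y_k|\le b_k,\qquad\|\ve y_k\|^2\ge4. \label{eq:ind}
\end{align}

Let $k=2$. Suppose $v_1(l)\ne0$ for some $l\ge3$. Since $2/3+1/4+1/4>1$, the vector $\ve v_1$ has exactly one other nonzero coordinate. Then \eqref{eq:schur} gives
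\begin{align*}
G(\ve v_1)\ge\frac{s_2}{s_1\rho_l}>\frac85\cdot\frac23>1,
\end{align*}
which is false. So the support of $\ve v_1$ is $\{1,2\}$, and $\|\ve y_2\|^2\ge\rho_1+\rho_2\ge4$.

If $\rho_2<2$, Lemma~\ref{lem:comp} gives $|\Sigma\ve y_2|\le b_2$. Let $\rho_2\ge2$. Since $r_j|v_1(j)|<2$ for both $j$, property (iii) shows that $r_j|v_1(j)|=1$ for $j=1$ or $j=2$. Hence one entry of $\ve y_2$ has modulus $r\in\{r_1,r_2\}$. By \eqref{eq:square} and the symmetry of $\Delta_2$,
\begin{align*}
|\Sigma\ve y_2|\le\varphi(r):=\frac{s_2r+\sqrt{D_2s_1-s_2r^2}}{s_1},\qquad\varphi(r_1)=b_2.
\end{align*}
The function $\varphi$ increases for $0\le r\le\sqrt{D_2/2}$, and $\rho_2\le\rho_1\le D_2/2$. So $|\Sigma\ve y_2|\le b_2$ in this case too.

Now assume \eqref{eq:ind} for some $k$ with $2\le k\le m$. As $[k]$ is not tight, $\ve v_k$ is not supported on $[k]$. By (ii), each of its nonzero coordinates outside $[k]$ has square greater than $2/3$. There is thus exactly one such coordinate $l$, and \eqref{eq:step} holds. From $G(\ve v_k)=1$, \eqref{eq:schur} and $P\ge1$ we get
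\begin{align*}
\rho_l\ge\frac{s_{k+1}}{s_k}\ge1+\frac1{k+1}.
\end{align*}
If $k<m$, then $\rho_{k+2}<1+1/(k+1)$ by \eqref{eq:small}, so $l=k+1$. Lemma~\ref{lem:comp} and $\lambda\ge1$ now give \eqref{eq:ind} for $k+1$.

For $k=m$, Lemma~\ref{lem:comp} gives $|\zeta|\le\beta_{m+1}<r_{m+1}$. Hence $\zeta=0$ by \eqref{eq:step}, and
\begin{align*}
D_{m+1}=\Delta_{m+1}(\lambda\ve y_m,0)=\lambda^2\big(D_m+P\|\ve y_m\|^2\big)\ge D_m+4P.
\end{align*}
It follows that $\rho_{m+1}\ge1+4P/s_m>1+1/m$, contradicting \eqref{eq:small}. Thus \eqref{eq:B} is necessary.

\end{document}
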